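# A short proof of the duality theorem for bicrossproducts of algebraic quantum groups

Claude

*Autonomous unpublished manuscript*

**Abstract**

Let $(A,B)$ be a matched pair of algebraic quantum groups, that is, of regular multiplier Hopf algebras with integrals. Delvaux, Van Daele and Wang proved that the dual of the bicrossproduct $A\# B$ is a bicrossproduct of the duals $\widehat A$ and $\widehat B$. The hard part is to show that the twist and cotwist maps of the pair have adjoints on these duals, which are in general smaller than the full linear duals.

In this note we obtain the adjoints by factorization. The twist map compares the two decompositions $AB$ and $BA$ of the bicrossproduct. The cotwist map is composed of these decompositions and of antipodes. Each factor carries one dual onto the other, and the theorem then follows by transposing the axioms. No calculation with modular automorphisms or modular elements is needed.

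## 0. Introduction

Consider a matched pair $(A,B)$ of algebraic quantum groups. So $A$ acts on $B$ from the right, $B$ coacts on $A$ from the left by a map $\Gamma:A\to M(B\otimes A)$, and these structures are compatible. By [De-VD-W1], the bicrossproduct $A\#B$, written here as $AB$, is an algebraic quantum group. It therefore has a dual in the sense of [VD2].

This dual was determined by Delvaux, Van Daele and Wang in Theorems 3.3, 3.6 and 3.7 of [De-VD-W2]. Put $C=\widehat A$ and $D=\widehat B$. They show that the formulas
$$\langle b\otimes a,\widehat\Gamma(d)\rangle=\langle b\triangleleft a,d\rangle,\qquad\qquad \langle a,d\triangleright c\rangle=\langle\Gamma(a),d\otimes c\rangle \tag{0.1}$$
make $(C,D)$ a matched pair of the second type, whose bicrossproduct $CD$ is the dual of $AB$. The finite-dimensional case is due to Majid (see Section 6.2 of [M]). The analytic counterpart in [V-V] does not cover the algebraic theorem, where no involution or positivity is assumed. We know of no proof in this generality other than the one in [De-VD-W2].

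A priori, (0.1) only defines linear functionals. To see that they lie in the right spaces, one needs adjoints for the twist map $R$ of the action and the cotwist map $T$ of the coaction. We get these from the formulas
$$R=\mu^{-1}\nu,\qquad\qquad T=(S_B\otimes S_A)^{-1}\,\nu^{-1}S_\#\,\mu,$$
where $\mu(a\otimes b)=ab$, $\nu(b\otimes a)=ba$ and $S_\#$ is the antipode of $AB$. Antipodes always preserve the dual, and for $\mu$ and $\nu$ this is read off from the right integral.

*Content of the paper*

In *Section* 1 we state the definitions and the results that we quote, and we recall how multipliers are paired with the dual. *Section* 2 contains the argument just described, followed by a comparison with the original one. In *Section* 3 we transpose the action, the coaction and the axioms, and arrive at the main result, Theorem 3.3. This formal part follows the plan of [De-VD-W2], with the coverings made explicit. *Section* 4 has some concluding remarks.

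*Notations, conventions and basic references*

Algebras are over $\mathbb C$ and have non-degenerate products. We write $M(V)$ for the multiplier algebra of $V$, $m$ for multiplication, $\iota$ for the identity map and $\chi$ for the flip. We use Sweedler notation and leg numbering. The letters $a,b,c,d$, with or without primes, denote elements of $A,B,C,D$. The coaction, twist and cotwist maps of the pair $(C,D)$ carry a hat.

The basic references are [VD1] for multiplier Hopf algebras and [VD2] for integrals and duality. From [De-VD-W1] we take the construction of the bicrossproduct, restated in Theorem 1.4. No result of [De-VD-W2] is assumed. Numbers refer to the journal version of [De-VD-W1] and to the arXiv version of [De-VD-W2].

## 1. Duals, adjoints and bicrossproducts

The material in this section is known. For pairings with multipliers, see also [VD3].

*The dual of an algebraic quantum group*

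Let $V$ be an algebraic quantum group with right integral $\psi$. It has local units (Proposition 2.6 of [Dr-VD-Z]). By Sections 3 and 4 of [VD2], $\psi$ is faithful and the dual has the two descriptions
$$\widehat V=\{\psi(v\,\cdot\,)\mid v\in V\}=\{\psi(\,\cdot\,v)\mid v\in V\}. \tag{1.1}$$

Call $e\in M(V)$ a *left unit* for $\omega\in\widehat V$ if $\omega(e\,\cdot\,)=\omega$, and a *right unit* if $\omega(\,\cdot\,e)=\omega$. By (1.1), $\omega$ has a left unit $e$ and a right unit $e'$ in $V$ itself. For $z\in M(V)$ put
$$\langle z,\omega\rangle=\omega(ez)=\omega(eze')=\omega(ze').$$
These equalities show that the choices do not matter. They also show that $\langle z,\omega\rangle$ is unchanged if $z$ is multiplied on the left by any left unit, or on the right by any right unit. We call this *inserting a unit*. Since $\langle z,\psi(\,\cdot\,v)\rangle=\psi(zv)$, a multiplier is determined by its pairings.

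By Section 4 of [VD2], $\widehat V$ is an algebraic quantum group with dual $V$, and
$$\langle v,\omega\omega'\rangle=\langle\Delta(v),\omega\otimes\omega'\rangle,\qquad \langle v\otimes v',\Delta(\omega)\rangle=\langle vv',\omega\rangle,\qquad S(\omega)=\omega\circ S. \tag{1.2}$$
So the roles of $V$ and $\widehat V$ may be interchanged in all that follows. A tensor product $V\otimes W$ of algebraic quantum groups is again one, with dual $\widehat V\otimes\widehat W$. Units can be inserted in each factor separately.

*Adjoints*

Let $U,V,W$ be algebraic quantum groups.

**1.1 Definition** An *adjoint* of a linear map $f:V\to M(W)$ is a map $f^t:\widehat W\to\widehat V$ with $\langle f(v),\eta\rangle=\langle v,f^t(\eta)\rangle$ for all $v\in V$ and $\eta\in\widehat W$. A linear bijection $f:V\to W$ is *admissible* if $\widehat W\circ f=\widehat V$, that is, if it has a bijective adjoint. $\square$

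Composites, inverses and tensor products of admissible maps are admissible, and so are flips. By (1.2), the adjoint of a coproduct is the product of the dual. Also, *every antipode is admissible*, since its adjoint is the bijective antipode of the dual.

We say that $z\in M(V\otimes U)$ is *covered in the factor* $U$ if $z(1\otimes u)$ and $(1\otimes u)z$ lie in $V\otimes U$ for all $u\in U$. For any linear $f:V\to M(W)$, the multiplier $(f\otimes\iota)z$ is then defined by
$$((f\otimes\iota)z)(1\otimes u)=(f\otimes\iota)(z(1\otimes u))$$
and by the same rule with $1\otimes u$ on the left. Here and in the next lemma, the position of the factor $U$ is immaterial.

**1.2 Lemma** Suppose that $f:V\to M(W)$ has an adjoint. Let $\eta\in\widehat W$ and $\xi\in\widehat U$.

i) If $z\in M(V\otimes U)$ is covered in $U$, then $\langle(f\otimes\iota)z,\eta\otimes\xi\rangle=\langle z,f^t(\eta)\otimes\xi\rangle$.

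ii) If $f$ is a non-degenerate homomorphism, its extension to $M(V)$ satisfies $\langle f(z),\eta\rangle=\langle z,f^t(\eta)\rangle$.

**Proof**: i) Insert on both sides a right unit $u\in U$ for $\xi$. This replaces $z$ by an element of $V\otimes U$, for which the formula is the definition of $f^t$.

ii) Let $w\in W$ be a right unit for $\eta$. As $W=f(V)W$, there is $e\in V$ with $f(e)w=w$. Then $f(e)$ is also a right unit for $\eta$, so
$$\langle f(z),\eta\rangle=\langle f(ze),\eta\rangle=\langle ze,f^t(\eta)\rangle$$
for all $z\in M(V)$. Taking $z\in V$ shows that $e$ is a right unit for $f^t(\eta)$. Hence the last expression always equals $\langle z,f^t(\eta)\rangle$. $\square$

*Matched pairs and their bicrossproducts*

For a pair of the *first type*, we are given a right action of $A$ on $B$ that is unital ($B\triangleleft A=B$), and a left coaction $\Gamma$ of $B$ on $A$. The latter is an injective linear map $A\to M(B\otimes A)$, with values covered in $B$, such that $(\Delta_B\otimes\iota)\Gamma=(\iota\otimes\Gamma)\Gamma$. The twist maps $B\otimes A\to A\otimes B$ and the cotwist maps $A\otimes B\to B\otimes A$ are
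$$\begin{aligned}
R(b\otimes a)&=\textstyle\sum a_{(1)}\otimes(b\triangleleft a_{(2)}), &\qquad T(a\otimes b)&=\Gamma(a)(b\otimes1),\\
R^{\rm op}(b\otimes a)&=\textstyle\sum a_{(2)}\otimes(b\triangleleft a_{(1)}), & T^{\rm op}(a\otimes b)&=(b\otimes1)\Gamma(a).
\end{aligned}$$

For a pair of the *second type*, we are given a unital left action of $D$ on $C$ and a right coaction $\widehat\Gamma$ of $C$ on $D$. This is an injective linear map $D\to M(D\otimes C)$, with values covered in $C$, such that $(\iota\otimes\Delta_C)\widehat\Gamma=(\widehat\Gamma\otimes\iota)\widehat\Gamma$. We put
$$\begin{aligned}
\widehat R(d\otimes c)&=\textstyle\sum (d_{(1)}\triangleright c)\otimes d_{(2)}, &\qquad \widehat T(c\otimes d)&=(1\otimes c)\widehat\Gamma(d),\\
\widehat R^{\rm op}(d\otimes c)&=\textstyle\sum (d_{(2)}\triangleright c)\otimes d_{(1)}, & \widehat T^{\rm op}(c\otimes d)&=\widehat\Gamma(d)(1\otimes c).
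\end{aligned}$$

Twist and cotwist maps are bijective (see [De-VD-W1]). In particular,
$$R^{-1}(a\otimes b)=\sum (b\triangleleft S_A^{-1}(a_{(2)}))\otimes a_{(1)}. \tag{1.3}$$
Write $P=TR$ and $\widehat P=\widehat T\widehat R$.

**1.3 Definition** The pair $(A,B)$ is a *matched pair of the first type* if (M1)–(M5) hold. The pair $(C,D)$ is a *matched pair of the second type* if (M1′)–(M5′) hold.
$$\begin{array}{ll}
\text{(M1)} & R(m_B\otimes\iota)=(\iota\otimes m_B)R_{12}R_{23}\\
\text{(M2)} & (\iota\otimes\Delta_A)T=T_{12}T_{23}(\Delta_A\otimes\iota)\\
\text{(M3)} & TR=T^{\rm op}R^{\rm op}\\
\text{(M4)} & P(\iota\otimes m_A)=(\iota\otimes m_A)P_{13}P_{12}\\
\text{(M5)} & (\Delta_B\otimes\iota)P=P_{23}P_{13}(\Delta_B\otimes\iota)\\[8pt]
\text{(M1′)} & (\Delta_D\otimes\iota)\widehat T=\widehat T_{23}\widehat T_{12}(\iota\otimes\Delta_D)\\
\text{(M2′)} & \widehat R(\iota\otimes m_C)=(m_C\otimes\iota)\widehat R_{23}\widehat R_{12}\\
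\text{(M3′)} & \widehat T\widehat R=\widehat T^{\rm op}\widehat R^{\rm op}\\
\text{(M4′)} & (\iota\otimes\Delta_C)\widehat P=\widehat P_{12}\widehat P_{13}(\iota\otimes\Delta_C)\\
\text{(M5′)} & \widehat P(m_D\otimes\iota)=(m_D\otimes\iota)\widehat P_{13}\widehat P_{23}
\end{array}$$
$\square$

Conditions (M1) and (M2′) say that $B$ and $C$ are module algebras. Conditions (M2) and (M1′) say that $A$ and $D$ are comodule coalgebras. The others are the matching conditions.

The four equations containing a coproduct are read with the device of Remark 1.10 in [De-VD-W1]: the leftmost map on the right hand side is moved to the other side. Thus (M2) means
$$T_{12}^{-1}(\iota\otimes\Delta_A)T=T_{23}(\Delta_A\otimes\iota).$$
In this form, each map that follows a coproduct acts on two factors of a multiplier that is covered in the remaining factor.

We quote the following from Theorems 2.14, 2.16, 3.1 and 3.3 of [De-VD-W1].

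**1.4 Theorem** i) Let $(A,B)$ be a matched pair of algebraic quantum groups of the first type. Let $AB$ be the space $A\otimes B$ with the product $(m_A\otimes m_B)R_{23}$. The algebras $A$ and $B$ sit in $M(AB)$, with $ab=a\otimes b$ and $ba=R(b\otimes a)$. The coproduct
$$\Delta_\#(ab)=\sum(a_{(1)}\otimes1)\Gamma(a_{(2)})\Delta_B(b)$$
makes $AB$ an algebraic quantum group. With $\Gamma(a)=\sum a_{(-1)}\otimes a_{(0)}$, its antipode and a right integral are
$$S_\#(ab)=\sum S_B(a_{(-1)}b)\,S_A(a_{(0)}),\qquad\qquad \psi_\#(ab)=\psi_A(a)\psi_B(b). \tag{1.4}$$

ii) Let $(C,D)$ be a matched pair of the second type, and let $CD$ be the space $C\otimes D$ with the product $(m_C\otimes m_D)\widehat R_{23}$. With the same conventions, a coproduct on $CD$ is given by
$$\Delta_\#(cd)=\sum\Delta_C(c)\widehat\Gamma(d_{(1)})(1\otimes d_{(2)}).\qquad\square$$

In covered form, the two coproducts have the same shape:
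$$(p\otimes1)\Delta_\#(ab)(1\otimes q)=T_{23}\big((p\otimes1)\Delta_A(a)\otimes\Delta_B(b)(1\otimes q)\big)\qquad(p\in A,\ q\in B), \tag{1.5}$$
$$(p\otimes1)\Delta_\#(cd)(1\otimes q)=\widehat T_{23}\big((p\otimes1)\Delta_C(c)\otimes\Delta_D(d)(1\otimes q)\big)\qquad(p\in C,\ q\in D). \tag{1.6}$$

## 2. The adjoints of the twist and cotwist maps

From now on, $(A,B)$ is a matched pair of algebraic quantum groups of the first type, $C=\widehat A$ and $D=\widehat B$. We regard $A\otimes B$ and $B\otimes A$ as ordinary tensor products, with duals $C\otimes D$ and $D\otimes C$.

*The two decompositions of the bicrossproduct*

**2.1 Proposition** The bijections $\mu:A\otimes B\to AB$ and $\nu:B\otimes A\to AB$, given by $\mu(a\otimes b)=ab$ and $\nu(b\otimes a)=ba$, are admissible.

**Proof**: By the right invariance of $\psi_A$,
$$\psi_\#(bab')=\sum\psi_A(a_{(1)})\,\psi_B((b\triangleleft a_{(2)})b')=\psi_A(a)\psi_B(bb'). \tag{2.1}$$
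Here $a_{(2)}$ is covered because $b=b\triangleleft e$ for some $e\in A$. Apply (2.1) to $b'(a'a)b$ and to $b(aa')b'$. This gives
$$\begin{aligned}
\psi_\#(b'a'\,\cdot\,)\circ\mu&=\psi_A(a'\,\cdot\,)\otimes\psi_B(b'\,\cdot\,),\\
\psi_\#(\,\cdot\,a'b')\circ\nu&=\psi_B(\,\cdot\,b')\otimes\psi_A(\,\cdot\,a').
\end{aligned}$$
The elements $b'a'$ span $AB$, and so do the elements $a'b'$. Take linear spans and use (1.1) for $AB$, $A$ and $B$. We get $\widehat{AB}\circ\mu=C\otimes D$ and $\widehat{AB}\circ\nu=D\otimes C$. $\square$

*The factorizations*

**2.2 Proposition** The maps $R$, $T$, $R^{\rm op}$ and $T^{\rm op}$ are admissible.

**Proof**: We have
$$\begin{aligned}
R&=\mu^{-1}\nu &&\text{by the commutation rule in } AB,\\
T&=(S_B\otimes S_A)^{-1}\,\nu^{-1}S_\#\,\mu &&\text{by (1.4)},\\
R^{\rm op}&=(S_A^{-1}\otimes\iota)\,\chi R^{-1}\chi\,(\iota\otimes S_A) &&\text{by (1.3)},\\
T^{\rm op}&=TR\,(R^{\rm op})^{-1} &&\text{by (M3)}.
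\end{aligned}$$
For the third line, note that $R^{-1}(S_A(a)\otimes b)=\sum(b\triangleleft a_{(1)})\otimes S_A(a_{(2)})$. Antipodes and flips are admissible. So, by Proposition 2.1 and the preceding lines, each right hand side is a composite of admissible maps. $\square$

**2.3 Remark** i) Formula (2.1) is Proposition 2.2 of [De-VD-W2]. After Proposition 3.1 of that paper, the authors also note the identification of the dual given by $\nu$, and its relation with the adjoint of $R$. They treat $\mu$, $R$ and $R^{\rm op}$ by separate calculations, using the modular automorphism of $\psi_\#$ and its restriction to $B$. Using both descriptions in (1.1), one for $\mu$ and one for $\nu$, makes these calculations unnecessary.

ii) The larger saving concerns the cotwist maps. Proposition 3.5 of [De-VD-W2] constructs the adjoint of $T^{\rm op}$ by a calculation in $AB\otimes AB$ that involves the modular elements of $A$ and $AB$. The authors remark that this method does not seem to apply to $T$. They use the formula for $S_\#$ for other purposes (Propositions 2.3, 2.5 and 3.9), but not for the existence of adjoints. Here that formula replaces the whole calculation.

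iii) In [De-VD-W2], the surjectivity of each adjoint requires a second pass through its construction. Here it comes together with the existence. $\square$

## 3. The dual of the bicrossproduct $AB$

It remains to recognize the four adjoints as the cotwist and twist maps of $(C,D)$, and to transpose the axioms.

*The coaction of $C$ on $D$*

**3.1 Proposition** The first formula in (0.1) defines a right coaction $\widehat\Gamma$ of $C$ on $D$. Its cotwist maps are $\widehat T=R^t$ and $\widehat T^{\rm op}=(R^{\rm op})^t$.

**Proof**: In $D\otimes C$ we have
$$R^t(c\otimes d)\,(1\otimes c')=(1\otimes c)\,(R^{\rm op})^t(c'\otimes d),$$
because both sides, paired with $b\otimes a$, give $\sum\langle a_{(1)},c\rangle\langle b\triangleleft a_{(2)},d\rangle\langle a_{(3)},c'\rangle$. Hence there is a multiplier $\widehat\Gamma(d)\in M(D\otimes C)$, covered in $C$, with
$$(1\otimes c)\widehat\Gamma(d)=R^t(c\otimes d),\qquad\qquad\widehat\Gamma(d)(1\otimes c)=(R^{\rm op})^t(c\otimes d).$$

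Given $a$, let $c\in C$ be a left unit for $a$, so that $\sum\langle a_{(1)},c\rangle a_{(2)}=a$. Inserting it, we find
$$\langle b\otimes a,\widehat\Gamma(d)\rangle=\langle R(b\otimes a),c\otimes d\rangle=\langle b\triangleleft a,d\rangle .$$
This is the required formula. It says that the action $B\otimes A\to B$ is the adjoint of $\widehat\Gamma$. As the action is unital, $\widehat\Gamma$ is injective.

Finally, pair $(\widehat\Gamma\otimes\iota)\widehat\Gamma(d)$ and $(\iota\otimes\Delta_C)\widehat\Gamma(d)$ with $b\otimes a\otimes a'$. By the two parts of Lemma 1.2, we get $\langle(b\triangleleft a)\triangleleft a',d\rangle$ and $\langle b\triangleleft aa',d\rangle$. These are equal, so $\widehat\Gamma$ is a coaction. $\square$

*The action of $D$ on $C$*

**3.2 Proposition** The second formula in (0.1) defines a unital left action of $D$ on $C$. Its twist maps are $\widehat R=T^t$ and $\widehat R^{\rm op}=(T^{\rm op})^t$.

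**Proof**: The formula defines $d\triangleright c$ as a linear functional on $A$. Put $d_b=d(\,\cdot\,b)=\sum d_{(1)}\langle b,d_{(2)}\rangle\in D$. Then
$$\langle a,d_b\triangleright c\rangle=\langle\Gamma(a)(b\otimes1),d\otimes c\rangle=\langle a\otimes b,T^t(d\otimes c)\rangle. \tag{3.1}$$
So $d_b\triangleright c$ is obtained from $T^t(d\otimes c)\in C\otimes D$ by evaluating the second factor in $b$. These elements therefore lie in $C$, and they span $C$ because $T^t$ is surjective. If $b$ is a right unit for $d$, then $d_b=d$. Hence $d\triangleright c\in C$ and $D\triangleright C=C$.

Thus $\Gamma$ has the adjoint $d\otimes c\mapsto d\triangleright c$. Pair $(\Delta_B\otimes\iota)\Gamma(a)=(\iota\otimes\Gamma)\Gamma(a)$ with $d\otimes d'\otimes c$. Lemma 1.2 gives $(dd')\triangleright c=d\triangleright(d'\triangleright c)$, so we have a unital action.

The left hand side of (3.1) is now $\langle a\otimes b,\widehat R(d\otimes c)\rangle$, and so $\widehat R=T^t$. Replacing $d_b$ by $d(b\,\cdot\,)=\sum\langle b,d_{(1)}\rangle d_{(2)}$ gives
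$$\langle a\otimes b,\widehat R^{\rm op}(d\otimes c)\rangle=\langle(b\otimes1)\Gamma(a),d\otimes c\rangle,$$
and so $\widehat R^{\rm op}=(T^{\rm op})^t$. $\square$

*The duality theorem*

**3.3 Theorem** (Delvaux, Van Daele and Wang) Let $(A,B)$ be a matched pair of algebraic quantum groups of the first type, and let $C=\widehat A$ and $D=\widehat B$. The formulas (0.1) make $D$ a right $C$-comodule coalgebra and $C$ a left $D$-module algebra, and $(C,D)$ is a matched pair of the second type. The pairing
$$\langle ab,cd\rangle=\langle a,c\rangle\langle b,d\rangle$$
gives an isomorphism of algebraic quantum groups from $(CD,\Delta_\#)$ onto the dual of $(AB,\Delta_\#)$.

**Proof**: *The axioms.* Propositions 3.1 and 3.2 provide the coaction and the action. They also show that $\widehat P=P^t$ and that (M3′) is the adjoint of (M3). The other axioms correspond as follows:
$$\begin{aligned}
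T_{12}^{-1}(\iota\otimes\Delta_A)T=T_{23}(\Delta_A\otimes\iota)&\iff \widehat R(\iota\otimes m_C)\widehat R_{12}^{-1}=(m_C\otimes\iota)\widehat R_{23},\\
P_{23}^{-1}(\Delta_B\otimes\iota)P=P_{13}(\Delta_B\otimes\iota)&\iff \widehat P(m_D\otimes\iota)\widehat P_{23}^{-1}=(m_D\otimes\iota)\widehat P_{13},\\
\widehat T_{23}^{-1}(\Delta_D\otimes\iota)\widehat T=\widehat T_{12}(\iota\otimes\Delta_D)&\iff R(m_B\otimes\iota)R_{23}^{-1}=(\iota\otimes m_B)R_{12},\\
\widehat P_{12}^{-1}(\iota\otimes\Delta_C)\widehat P=\widehat P_{13}(\iota\otimes\Delta_C)&\iff P(\iota\otimes m_A)P_{12}^{-1}=(\iota\otimes m_A)P_{13}.
\end{aligned}$$
Indeed, by Lemma 1.2.i and (1.2), the two maps in each equation on the right are the adjoints of the two maps on the left, and multipliers are determined by their pairings. The first two lines turn (M2) and (M5) into (M2′) and (M5′). The last two, read from right to left, turn (M1) and (M4) into (M1′) and (M4′). So $(C,D)$ is a matched pair, and its bicrossproduct is defined.

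*The product.* Since $\mu$ is admissible, the pairing identifies $CD$ with $\widehat{AB}$ as a vector space. Take $cd$ and $c'd'$ in $CD$. Let $p\in A$ be a left unit for $c$, and let $q\in B$ be a right unit for $d'$. As multipliers of $AB$, these are a left unit for $cd$ and a right unit for $c'd'$, because $p(ab)=(pa)b$ and $(ab)q=a(bq)$. Insert them, and use (1.5) and $T^t=\widehat R$:
$$\begin{aligned}
\langle\Delta_\#(ab),cd\otimes c'd'\rangle
&=\big\langle(p\otimes1)\Delta_A(a)\otimes\Delta_B(b)(1\otimes q),\ \widehat R_{23}(c\otimes d\otimes c'\otimes d')\big\rangle\\
&=\big\langle a\otimes b,\ (m_C\otimes m_D)\widehat R_{23}(c\otimes d\otimes c'\otimes d')\big\rangle\\
&=\langle ab,(cd)(c'd')\rangle .
\end{aligned}$$
In the second step the units can be removed because $\widehat R_{23}$ leaves $c$ and $d'$ in place. Hence $CD=\widehat{AB}$ as algebras.

*The coproduct.* The multiplier $\Delta_\#(cd)$ can now be paired with $ab\otimes a'b'$. Let $p\in C$ be a left unit for $a$, and let $q\in D$ be a right unit for $b'$. The same steps, with (1.6) and $\widehat T=R^t$, give
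$$\begin{aligned}
\langle ab\otimes a'b',\Delta_\#(cd)\rangle
&=\big\langle R_{23}(a\otimes b\otimes a'\otimes b'),\ (p\otimes1)\Delta_C(c)\otimes\Delta_D(d)(1\otimes q)\big\rangle\\
&=\big\langle(m_A\otimes m_B)R_{23}(a\otimes b\otimes a'\otimes b'),\ c\otimes d\big\rangle\\
&=\langle(ab)(a'b'),cd\rangle .
\end{aligned}$$
By (1.2), $\Delta_\#$ is the coproduct of $\widehat{AB}$. $\square$

## 4. Conclusions and further research

Beyond the general duality theory, the proof needs a single calculation with integrals, namely (2.1). It shows that both decompositions of $AB$ are admissible. The antipode then takes care of the coaction, and the rest is transposition. In particular, the duality theorem does not depend on the modular data of the bicrossproduct, which are computed in Sections 1 and 2 of [De-VD-W2]. We refer to that paper for those formulas, for the compatibility with involutions and for examples.

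One may ask whether a similar factorization works for bicrossproducts with cocycles, the algebraic analogues of those in [V-V]. There the cocycles enter the formula for the antipode, and we have not examined this case.

## References

**[De-VD-W1]** L. Delvaux, A. Van Daele & S.H. Wang: *Bicrossproducts of multiplier Hopf algebras*. J. Algebra **343** (2011), 11–36. Expanded version, with different numbering: arXiv:0903.2974.

**[De-VD-W2]** L. Delvaux, A. Van Daele & S.H. Wang: *Bicrossproducts of algebraic quantum groups*. Int. J. Math. **24** (2013), no. 1. arXiv:1202.0746.

**[Dr-VD-Z]** B. Drabant, A. Van Daele & Y. Zhang: *Actions of multiplier Hopf algebras*. Commun. Algebra **27** (1999), 4117–4172.

**[M]** S. Majid: *Foundations of quantum group theory*. Cambridge University Press (1995).

**[V-V]** S. Vaes & L. Vainerman: *Extensions of locally compact quantum groups and the bicrossed product construction*. Adv. Math. **175** (2003), 1–101.

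**[VD1]** A. Van Daele: *Multiplier Hopf algebras*. Trans. Amer. Math. Soc. **342** (1994), 917–932.

**[VD2]** A. Van Daele: *An algebraic framework for group duality*. Adv. Math. **140** (1998), 323–366.

**[VD3]** A. Van Daele: *Algebraic quantum groups and duality I*. Preprint (2023), arXiv:2304.13448.
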